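\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{An asymptotically sharp bound for equitable DP coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kierstead, Kostochka and Xiang proved that every graph with maximum degree at most $\Delta$ is strongly equitably DP $k$-colorable for $k\ge3\Delta^2$, and asked whether a linear bound holds. We prove that $k\ge(2+o(1))\Delta$ suffices. The constant $2$ is best possible. We also show that $k\ge4\Delta-1$ suffices for every $\Delta\ge1$, and that $k\ge2\Delta+1$ suffices for graphs with at least $\Delta k$ vertices.
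\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a graph $G=(V,E)$ we write $|G|$ for its order, $N(v)$ for the neighborhood of a vertex $v$, and $\Delta(G)$ for its maximum degree.

Our goal is to find, asymptotically, the number of colors needed in the DP version of the Hajnal--Szemer\'edi Theorem. We first recall the ordinary and list versions.

\subsection{Equitable and equitable list colorability}

A proper $k$-coloring is \emph{equitable} if the sizes of its $k$ classes differ by at most one.

\begin{thm}[Hajnal and Szemer\'edi \cite{HSz}, 1970]
If $k>\Delta(G)$, then $G$ has an equitable $k$-coloring.
\end{thm}

A coloring is \emph{$m$-bounded} if no class has more than $m$ vertices. Kostochka, Pelsmajer and West~\cite{KPW} conjectured that when $k>\Delta(G)$, every assignment of lists of size $k$ admits a proper $\lceil|G|/k\rceil$-bounded coloring from the lists. Kierstead and Kostochka~\cite{KK} confirmed this for $\Delta(G)\le7$.

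There is a stronger requirement that agrees with equitability when all lists are equal; see~\cite{survey}. Let $|G|=qk+r$ with $0\le r<k$. A coloring is \emph{strongly bounded} if it is $(q+1)$-bounded and has at most $r$ classes of size $q+1$.

\subsection{Equitable DP colorability}

DP coloring is due to Dvo\v r\'ak and Postle~\cite{DP}. Give each vertex $v$ a list $L(v)$ of $k$ colors, and call a pair $(v,\gamma)$ with $\gamma\in L(v)$ a \emph{node at $v$ of color $\gamma$}. A \emph{$k$-cover} of $G$ is a graph $H$ on these nodes that consists of a matching, not necessarily perfect, between the nodes at $u$ and the nodes at $v$ for each $uv\in E$. It is \emph{plain} if all lists are equal. An \emph{$H$-coloring} is an independent set of $H$ with exactly one node at each vertex.

Following Kierstead, Kostochka and Xiang~\cite{KKX}, we call $G$ \emph{equitably DP (EDP) $k$-colorable} if it has a $\lceil|G|/k\rceil$-bounded $H$-coloring for every $k$-cover $H$. We call it \emph{strongly equitably DP (SEDP) $k$-colorable} if these colorings can be taken strongly bounded. Let $g(\Delta)$ be the least $k_0$ such that all graphs with maximum degree at most $\Delta$ are EDP $k$-colorable for all $k\ge k_0$. Define $g_{se}(\Delta)$ in the same way for SEDP colorability.

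\begin{example}[{\cite[Example 5]{KKX}}]\label{ex}
The graph $K_{\Delta,\Delta}$ is not EDP $2\Delta$-colorable.
\end{example}

\begin{proof}
Let the parts be $U$ and $W$, and let every list be $\mathbb Z_{2\Delta}$. Join $(u,\gamma)$ to $(w,\gamma+1)$ for all $u\in U$ and $w\in W$. A $1$-bounded coloring uses every color, so it uses some $\gamma$ on $U$ and $\gamma+1$ on $W$. Hence it is not an $H$-coloring.
\end{proof}

\begin{thm}[Kierstead, Kostochka and Xiang \cite{KKX}, 2026]\label{old}
If $k\ge3\Delta(G)^2$, then $G$ is SEDP $k$-colorable.
\end{thm}

Thus $2\Delta+1\le g(\Delta)\le g_{se}(\Delta)\le3\Delta^2$, and we know of no better general bounds. The authors of~\cite{KKX} asked whether $g$ and $g_{se}$ are linear. They also conjectured that $\Delta(G)<|G|/2$ makes $G$ EDP $|G|$-colorable. When $|G|=k$ and $H$ is plain, the problem is to find a perfect matching of $K_{k,k}$ that avoids given conflicting pairs of edges. In this special case a linear bound, with a constant larger than ours, follows from the method of Erd\H os and Spencer~\cite{ES}; see also Coulson and Perarnau~\cite{CP}.

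\subsection{Results}

Our main result matches Example~\ref{ex} asymptotically.

\begin{thm}\label{main}
For every $\eps>0$ there is $k_0$ such that for all $k\ge k_0$, every graph $G$ with $\Delta(G)\le(\frac12-\eps)k$ is SEDP $k$-colorable.
\end{thm}

The second result holds for all degrees.

\begin{thm}\label{linear}
Let $\Delta\ge1$, $\Delta(G)\le\Delta$ and $q:=\max\{1,\lfloor|G|/k\rfloor\}$. If
\[k\ge2\Delta+2\lceil\Delta/q\rceil-1,\]
then $G$ is SEDP $k$-colorable. In particular, this holds if $k\ge4\Delta-1$, and it holds if $k\ge2\Delta+1$ and $|G|\ge\Delta k$.
\end{thm}

\begin{cor}
For all $\Delta\ge1$ we have $2\Delta+1\le g(\Delta)\le g_{se}(\Delta)\le4\Delta-1$. As $\Delta\to\infty$, both $g(\Delta)$ and $g_{se}(\Delta)$ are $(2+o(1))\Delta$.
\end{cor}

This answers the question from~\cite{KKX}, and the case $|G|=k$ of Theorem~\ref{main} proves their conjecture asymptotically. We do not determine $g(\Delta)$ exactly for $\Delta\ge2$.

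\subsection{Organization}

In Section~\ref{sec:linear} we prove Theorem~\ref{linear}, using a variant of Haxell's alternating tree argument for independent transversals~\cite{Hax}. In Section~\ref{sec:exchange} we show that a suitable bounded set $R$ of uncolored vertices lets us introduce a new color with boundedly many changes. In Section~\ref{sec:choose} we show that every large vertex set contains many suitable sets $R$. In Section~\ref{sec:main} we combine these tools to prove Theorem~\ref{main}. Section~\ref{sec:end} contains some remarks.

\subsection{Notation}

We write $A+x:=A\cup\{x\}$ and $A-x:=A\sm\{x\}$. The neighborhood of a node $x$ in $H$ is $N_H(x)$, and $x\sim y$ means $y\in N_H(x)$. A \emph{partial coloring} is an independent set $\varphi$ of $H$ with at most one node at each vertex. We write $\varphi(v)=\gamma$ if $(v,\gamma)\in\varphi$. The vertices with no node in $\varphi$ are its \emph{holes}.

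A node at $w$ has at most one neighbor at each vertex of $N(w)$, and no other neighbors. So $\Delta(H)\le\Delta(G)$, and at each vertex at most $\Delta(G)$ nodes have a neighbor in a given partial coloring. We use these facts without comment.

\section{A linear bound}\label{sec:linear}

Call a triple $(\Delta,k,m)$ of positive integers \emph{good} if the following holds. Whenever $\Delta(G)\le\Delta$, $|G|\le mk$, $H$ is a $k$-cover of $G$, and $f_0$ is an $m$-bounded partial coloring with one hole, there is an $m$-bounded $H$-coloring of $G$ with at most one more class of size $m$ than $f_0$. We call such a coloring an \emph{improvement} of $f_0$.

\begin{lem}\label{reduce}
Suppose $\Delta(G)\le\Delta$, and $(\Delta,k,m)$ is good for all $m\ge\max\{1,\lfloor|G|/k\rfloor\}$. Then $G$ is SEDP $k$-colorable.
\end{lem}

\begin{proof}
Write $|G|=qk+r$ with $0\le r<k$, and add the vertices one at a time. Using $m=q$ for the first $qk$ vertices, we get a $q$-bounded coloring of them. Use $m=q+1$ for the last $r$ vertices. Each of these $r$ steps raises the number of classes of size $q+1$ by at most one.
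\end{proof}

Suppose now that $(\Delta,k,m)$ is not good, as witnessed by $G$, $H$ and $f_0$. A color is \emph{full} if $f_0$ uses it $m$ times, and \emph{spare} otherwise. A \emph{state} is a partial coloring that uses every color as often as $f_0$ does. So a state has exactly one hole.

Consider a triple $(\LL,F,X)$, where $\LL$ is a set of full colors, called \emph{live}, and $F$ and $X$ are sets of nodes. A state is \emph{legal} if it is disjoint from $X$ and its nodes with non-live colors are exactly the nodes of $F$. A node is \emph{open for} a set $\varphi$ of nodes if it is not in $X$ and has no neighbor in $\varphi$. The triple is a \emph{position} if:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} some state is legal; and
\item\label{P2} if $\varphi$ is a legal state with hole $v$, then every node at $v$ that is open for $\varphi$ has a live color.
\end{enumerate}
In the \emph{initial position}, all full colors are live, $F$ consists of the nodes of $f_0$ with spare colors, and $X=\emptyset$. Here \ref{P2} holds because $f_0$ has no improvement.

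Given a position, let $U$ be the set of vertices with no node in $F$, and put $s:=k-|\LL|$. Then
\begin{equation}\label{sizes}
|U|=m(k-s)+1\quad\text{and}\quad|F|=|G|-|U|\le ms-1.
\end{equation}
In particular $s\ge1$. Every vertex has at least $s$ nodes with non-live colors.

\begin{lem}\label{freeze}
Let $(\LL,F,X)$ be a position and $z\in U$.
\begin{enumerate}[label=(\alph*)]
\item If a node $x$ at $z$ is open for $F$ and has a non-live color, then there is a position $(\LL-\beta,F',X')$ with $\beta\in\LL$ and $X\subseteq X'\subseteq X\cup N_H(x)$.
\item If $z$ is the hole of no legal state, then there is a position $(\LL-\beta,F',X)$ with $\beta\in\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose a legal state $f$ containing as few neighbors of $x$ as possible, and put $X':=X\cup(N_H(x)\sm f)$. If $f$ contains a neighbor of $x$, let $y$ be one. Otherwise $x$ is open for $f$, so by \ref{P2} the hole of $f$ is not $z$; let $y$ be the node of $f$ at $z$. For (b), take any legal state $f$, put $X':=X$, and let $y$ be the node of $f$ at $z$.

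In all cases $y\notin F$, so the color $\beta$ of $y$ is live. Form $F'$ by adding to $F$ all nodes of $f$ of color $\beta$. Then $f$ is legal for the new triple, and every state that is legal for the new triple is legal for the old one.

Suppose \ref{P2} fails for the new triple, because of a state $\varphi$ and a node $(v,\gamma)$. By \ref{P2} for the old triple, $\gamma=\beta$. So $\psi:=\varphi+(v,\beta)-y$ is a state that is legal for the old triple and disjoint from $X'$. Its hole is the vertex of $y$. In (b) this hole is $z$, a contradiction. In (a) we have
\[\psi\cap N_H(x)\subseteq(f\cap N_H(x))-y.\]
If $y\in N_H(x)$, this contradicts the choice of $f$. Otherwise $z$ is the hole of $\psi$ and $x$ is open for $\psi$, contrary to \ref{P2}.
\end{proof}

\begin{cor}\label{grow}
Let $s^*\ge0$ satisfy $m(k-s^*)\ge(m+1)\Delta$. Then there are a position with $s>s^*$ and an integer $p\le\min\{s^*,s-1\}$ such that $|X|\le p\Delta$, each vertex has at most $p$ nodes in $X$, and at most $p$ full colors are not live.
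\end{cor}

\begin{proof}
Starting from the initial position, apply Lemma~\ref{freeze}(a) as long as $s\le s^*$. After $p$ applications we have $p\le s-1$, and the last three conclusions hold. So it suffices to check that a suitable node $x$ exists whenever $s\le s^*$. By \eqref{sizes}, the vertices of $U$ have at least $s|U|\ge(m+1)\Delta s$ nodes with non-live colors. At most $\Delta|F|+|X|<(m+1)\Delta s$ of them are not open for $F$.
\end{proof}

\begin{lem}\label{goodlinear}
If $k\ge2\Delta+2\lceil\Delta/m\rceil-1$, then $(\Delta,k,m)$ is good.
\end{lem}

\begin{proof}
Suppose not. Set $\ell:=\lceil\Delta/m\rceil$ and $s^*:=\Delta+\ell-1$, so $k\ge s^*+\Delta+\ell$. Apply Corollary~\ref{grow}, and then apply Lemma~\ref{freeze}(b) as long as possible. In the final position $s>s^*$, and every $z\in U$ is the hole of a legal state.

Put $j:=s-\Delta\ge\ell$. By \ref{P2}, each $z\in U$ has at least $j$ nodes in $X$. Hence $j\le s^*$ and $j|U|\le|X|\le\Delta s^*$. But \eqref{sizes} and $\ell\le j\le s^*$ give
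\[j|U|>mj(s^*+\ell-j)\ge m\ell s^*\ge\Delta s^*,\]
a contradiction.
\end{proof}

Theorem~\ref{linear} follows from Lemmas~\ref{reduce} and~\ref{goodlinear}.

\section{An exchange lemma}\label{sec:exchange}

Fix $m\ge1$. For a nonempty set $R\subseteq V$ and a vertex $w$, define
\[
a_R(w):=\frac{|N(w)\cap R|}{|R|},\qquad b_R:=\max_{z\in R}a_R(z),\qquad
c_R(w):=\max\Bigl\{a_R(w),\frac{m+1}{m}\,b_R,\frac1m\Bigr\}.
\]
We omit the subscript when $R$ is clear.

\begin{lem}\label{exchange}
For all $m\ge1$ and $0<\sigma\le1$ there is an integer $C$ with the following property. Let $H$ be a $k$-cover of a graph $G$ with $|G|\le mk$. Let $\varphi$ be a partial coloring whose nonempty classes all have size $m$, and let $M$ be its set of colored vertices. Suppose $R\subseteq V\sm M$, $|R|\ge C$, and $A$ is a set of nodes at vertices of $R$ with
\[|A|\ge|R|\Bigl(\sigma k+\sum_{w\in M}c_R(w)\Bigr).\]
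Then there is a partial coloring $\varphi'\subseteq\varphi\cup A$ with $|\varphi'\sm\varphi|\le C$ that consists of exactly $m$ nodes of each color used by $\varphi$ and one node of another color.
\end{lem}

We first solve a relaxed problem, in which a vertex of $R$ may receive many colors, in a bounded number of rounds. This is a Haxell-type argument that treats many nodes at once, as in Annamalai~\cite{Ann} and Graf and Haxell~\cite{GH}. We then keep only the changes made near one node, a standard device for distributed algorithms~\cite{PR}.

\begin{proof}
Let $\MM$ be the set of colors used by $\varphi$, so $|\MM|\le k$. Put $\rho:=|R|$ and $\eta:=\sigma/(2m+20)$. Let $D$ be large in terms of $m$ and $\eta$. Let $t$ be the bound on the number of rounds found in Step~2; it depends only on $m$, $\eta$ and $D$. Finally, let $C$ be large in terms of all of these.

\smallskip
\emph{Step 1: Thinning $A$.} Let $A_1$ consist of the nodes of $A$ with at most $m/\eta$ neighbors in $\varphi$. At most $mk\rho$ edges join $\varphi$ to $A$, so $|A_1|\ge|A|-\eta k\rho$. Let $J$ be the graph on $\varphi\cup A_1$ in which two nodes are adjacent if they are adjacent in $H$ or have the same color from $\MM$. In $J$, each node has at most $m/\eta+m$ neighbors in $\varphi$ and at most two neighbors at each vertex of $R$.

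Form $A_2$ by keeping each node of $A_1$ independently with probability $D/\rho$. A node at $w$ is \emph{crowded} if it has more than $(a(w)+\eta)D$ $H$-neighbors in $A_2$. Form $A^*$ by discarding each $x\in A_2$ for which one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $x$ or one of its $H$-neighbors in $\varphi$ is crowded;
\item more than $(1+\eta)D$ nodes of $A_2$ have the color of $x$;
\item a path of length at most $4t$ in $J[\varphi\cup A_2]$ joins $x$ to another node at the same vertex.
\end{enumerate}
Condition on $x\in A_2$. Events (1) and (2) involve at most $m/\eta+2$ counts. Each has variance at most $D$ and mean at least $\eta D-1$ below its threshold. By Chebyshev's inequality, the probability that (1) or (2) holds is at most $\eta$. A path in (3) has at most two choices for its last node, once the earlier nodes are given. So the expected number of such paths is at most
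\[4t\,(m/\eta+m+2D)^{4t}\cdot2D/\rho\le\eta.\]
Thus $\mathbb E|A^*|\ge(1-2\eta)|A_1|D/\rho\ge D(|A|/\rho-3\eta k)$, since $|A|\le\rho k$. Fix an outcome with at least this size, and set $J^*:=J[\varphi\cup A^*]$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $|A^*|\ge D\bigl((\sigma-3\eta)k+\sum_{w\in M}c(w)\bigr)$;
\item\label{ii} a node of $J^*$ at $w$ has at most $(a(w)+\eta)D$ $H$-neighbors in $A^*$, each color appears on at most $(1+\eta)D$ nodes of $A^*$, and $\Delta(J^*)\le3D$;
\item\label{iii} distinct nodes at the same vertex have distance greater than $4t$ in $J^*$.
\end{enumerate}

\smallskip
\emph{Step 2: The relaxed problem.} This step does not use \ref{iii}. A \emph{configuration} is a set $I\subseteq\varphi\cup A^*$ that is independent in $H$ and consists of exactly $m$ nodes of each color in $\MM$. It may have several nodes at one vertex. A node of $A^*\sm I$ is \emph{free} if it has no $H$-neighbor in $I$. In a \emph{round} we choose free nodes with colors in $\MM$, pairwise nonadjacent in $J^*$, and exchange each of them for a node of $I$ of the same color. The result is again a configuration. We show that boundedly many rounds lead from $\varphi$ to a configuration with a free node whose color is not in $\MM$.

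For $\beta\in\MM$ put
\[c(\beta):=\sum_{(w,\beta)\in\varphi}c(w)\ge\max\{1,(m+1)b\}.\]
A \emph{guard} for $I$ is a pair $(Y,B)$ with $Y\subseteq\MM$ and $B\subseteq A^*$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $Y$ contains the colors of all nodes of $I\cap\varphi$;
\item\label{G2} $B$ contains every node of $A^*$ that is equal or $H$-adjacent to a node of $I$ with color in $Y$;
\item\label{G3} $|B|\le D\sum_{\beta\in Y}(c(\beta)+(m+5)\eta)$.
\end{enumerate}
A node is \emph{wanted} by $(Y,B)$ if it lies in $A^*\sm B$ and its color is not in $\MM\sm Y$. By \ref{i}, \ref{ii} and \ref{G3}, the number of wanted nodes is at least
\[|A^*|-|B|-(1+\eta)D|\MM\sm Y|\ge D(\sigma-(m+8)\eta)k\ge\sigma Dk/2.\]
A ball of radius $3$ in $J^*$ has at most $40D^3$ nodes. So, with $\zeta:=\sigma/(80D^2)$,
\begin{equation}\label{spread}
\text{some $\zeta k$ or more wanted nodes have pairwise distance greater than $3$ in $J^*$.}
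\end{equation}

\begin{claim}\label{rounds}
For each $i\ge0$ there are $\delta_i>0$ and $t_i$, depending only on $i,m,\eta,D$, such that the following holds. Suppose $(Y,B)$ is a guard for $I$ and $|\MM\sm Y|<i\zeta k/2$. Then at most $t_i$ rounds, which involve no color of $Y$ and bring in no node of $B$, lead to a configuration with at least $\delta_ik$ free wanted nodes that are pairwise nonadjacent in $J^*$.
\end{claim}

We argue by induction on $i$. The case $i=0$ is vacuous. For $i\ge1$, fix a set $P$ as in \eqref{spread} and repeat the procedure below. Throughout, $I$ denotes the current configuration. The pair $(Y,B)$ remains a guard for $I$, so $P\cap I=\emptyset$.

If at least $\eta|P|$ nodes of $P$ are free, stop. Otherwise, for each non-free $x\in P$ pick an $H$-neighbor $y_x\in I$, and let $\beta_x$ be its color. By \ref{G2}, $\beta_x\notin Y$. So by \ref{G1}, all $m$ nodes of $I$ of color $\beta_x$ lie in $A^*$. By the choice of $P$, the colors $\beta_x$ are distinct. Their number $j$ satisfies $j\ge(1-\eta)|P|\ge\zeta k/2$.

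Form $Y'$ by adding these $j$ colors to $Y$. Form $B'$ by adding to $B$ the $mj$ nodes of $I$ with these colors, all their $H$-neighbors in $A^*$, and all $H$-neighbors of $P$ in $A^*$. By \ref{ii},
\[|B'|-|B|\le j\bigl((m+1+2\eta)(b+\eta)D+m\bigr)\le jD\bigl((m+1)b+(m+5)\eta\bigr).\]
So $(Y',B')$ is a guard, and $|\MM\sm Y'|<(i-1)\zeta k/2$. Perform the rounds given by induction. They produce at least $\delta_{i-1}k$ free nodes that are wanted by $(Y',B')$ and pairwise nonadjacent in $J^*$.

If at least half of these nodes have colors outside $Y'\sm Y$, then those are wanted by $(Y,B)$, and we stop. Otherwise perform one more round, in which each of them that has a color $\beta_x$ is exchanged for $y_x$, and start again.

No $H$-neighbor of $P$ is ever brought in. Hence each completed repetition lowers $|I\cap N_H(P)|$ by at least $\delta_{i-1}k/2$. As $|I|\le mk$, we stop after at most $2m/\delta_{i-1}+1$ repetitions. This proves Claim~\ref{rounds}, with $\delta_i:=\min\{\eta\zeta,\delta_{i-1}/2\}$.

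\smallskip
Now let $I$ be any configuration. Let $Y$ be the set of colors on $I\cap\varphi$, and let $B$ be the smallest set satisfying \ref{G2}. A node $(w,\beta)\in I\cap\varphi$ contributes at most $(c(w)+\eta)D$ nodes to $B$. A node of $I\cap A^*$ contributes at most $(b+\eta)D+1$, and we charge it to its own node $(w,\beta)\in\varphi\sm I$ of the same color. Since $b\le c(w)$, \ref{G3} holds.

Apply Claim~\ref{rounds} with $i:=\lfloor2/\zeta\rfloor+1$. If one of the resulting free nodes has a color outside $\MM$, we are done. Otherwise their colors are in $Y$, and in one round we exchange each of them for a node of $I\cap\varphi$. This lowers $|I\cap\varphi|$ by at least $\delta_ik$, which can happen at most $m/\delta_i$ times. So after $t:=(\lfloor m/\delta_i\rfloor+1)(t_i+1)$ rounds from $\varphi$, some of which may be empty, there is a free node $x$ with color outside $\MM$.

\smallskip
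\emph{Step 3: Localizing.} Put $r_j:=2(t-j)+2$. Start again from $\varphi$, but in round $j$ make only those exchanges whose incoming node is within distance $r_j$ of $x$ in $J^*$. We claim that these are valid rounds, and that after round $j$ the old and new configurations agree within distance $r_j-1$ of $x$.

Indeed, by induction they agree within distance $r_{j-1}-1=r_j+1$ before round $j$. So each retained incoming node is free, and the node it replaces is present. Also, every exchange of round $j$ that affects a node within distance $r_j-1$ of $x$ is retained. This proves the claim.

Thus $x$ is free for the final new configuration $I$. All nodes of $(I+x)\sm\varphi$ are within distance $2t$ of $x$. So there are at most $C$ of them, and by \ref{iii} they are at distinct vertices of $R$. Hence $\varphi':=I+x$ is as required.
\end{proof}

\section{Choosing the uncolored vertices}\label{sec:choose}

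From now on, fix $0<\eps<1/10$ and set
\[\alpha:=\eps^2/4,\qquad\sigma:=\eps^3/16.\]

\begin{lem}\label{choose}
For all positive integers $m$ and $C$ there are $\rho\ge C$ and $0<\nu\le1$ such that the following holds for all large $k$. Let $|G|\le mk$ and $\Delta(G)\le\Delta\le(\frac12-\eps)k$. Let $T\subseteq V$ be such that $s:=k-|T|/m$ satisfies $\alpha k/2\le s<k/2$. Let $\chi:V\to[0,\alpha k]$ satisfy $\sum_v\chi(v)\le\Delta s$. Then at least $\nu|T|^\rho$ sequences in $T^\rho$ list the elements of a $\rho$-set $R$ with
\begin{equation}\label{Phi}
\Phi(R):=\frac1\rho\sum_{z\in R}\chi(z)+\sum_{w\notin T}a_R(w)+\sum_{w\in T}c_R(w)\le(1-\sigma)k.
\end{equation}
\end{lem}

\begin{proof}
Note that $|V\sm T|\le ms$ and $|T|>mk/2\ge m\Delta+\eps k$. Let $\xi>0$ be small in terms of $\eps$ and $m$. Let $\rho=(m+1)r$ be large in terms of $\xi$, $m$ and $C$. We use two constructions. Each gives at least $\nu|T|^\rho$ sequences, for some $\nu=\nu(\eps,m,\rho)>0$.

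\smallskip
\emph{Random sets.} Suppose $T'\subseteq T$, $|T\sm T'|\le\xi k$, and each vertex of $T'$ has at most $d$ neighbors in $T$, where $d\le k$. Choose the $\rho$ entries independently and uniformly from $T'$. They are distinct with probability $1-o(1)$ as $k\to\infty$.

For each $w$, the fraction of entries in $N(w)$ has mean $\bar a(w)\le\Delta/|T'|$ and variance at most $1/\rho$. By Markov's, Chebyshev's and Hoeffding's inequalities, with probability at least $1/2$ the entries are distinct and
\[
\sum_w|a(w)-\bar a(w)|\le\xi k,\qquad
\frac1\rho\sum_{z\in R}\chi(z)\le\frac1{|T'|}\sum_{z\in T'}\chi(z)+\xi k,\qquad
b\le\frac d{|T'|}+\xi.
\]
Since $\Delta/|T|<1/m$ and $\xi$ is small, these give
\begin{equation}\label{random}
\Phi(R)\le\min\Bigl\{\frac{\Delta s}{|T|},\alpha k\Bigr\}+\frac{ms\Delta}{|T|}+\frac{\max\{|T|,(m+1)d\}}m+\sigma k.
\end{equation}

\smallskip
\emph{Partite sets.} Suppose $Z\subseteq T$ and $|Z|\ge\xi k$. By greedy choice, at least $\xi k(\eps k)^m$ tuples $(z_0,\dots,z_m)\in T^{m+1}$ have $z_0\in Z$ and span no edge. They form a fraction at least $\nu_0:=\xi\eps^m/m^{m+1}$ of $T^{m+1}$. Apply Jensen's inequality to each coordinate in turn, as in Erd\H os~\cite{Erd}. This shows that for a fraction at least $\nu_0^{r^{m+1}}$ of the tuples $(R_0,\dots,R_m)\in(T^r)^{m+1}$, every transversal is of this kind.

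Discard the $O(|T|^{\rho-1})$ tuples with a repeated entry. Each remaining tuple gives a set $R=R_0\cup\dots\cup R_m$ with $R_0\subseteq Z$ and no edges between different parts. So $b\le1/(m+1)$, and
\begin{equation}\label{partite}
c(w)=\max\{a(w),1/m\}\quad\text{for all }w.
\end{equation}

\smallskip
\emph{Case 1:} $s\le\eps k$. Use random sets with $T'=T$ and $d=\Delta$. We have $(m+1)\Delta\le(1-2\eps)mk\le(1-\eps)|T|$. So \eqref{random} gives
\[\Phi(R)\le(1-\eps)s+(k-s)+\sigma k\le k-\eps\alpha k/2+\sigma k=(1-\sigma)k.\]

\emph{Case 2:} $s>\eps k$ and $m=1$. Let $Z$ consist of the vertices of $T$ with at most $(1-\eps)s$ neighbors outside $T$. At most $s\Delta\le(1-2\eps)s|T|$ edges leave $T$, so $|Z|\ge\eps|T|\ge\xi k$. Use partite sets. By \eqref{partite}, $c(w)=1$ for all $w$. Vertices of $R_0$ have at most $(1-\eps)s$ neighbors outside $T$, and vertices of $R_1$ have at most $s$. Hence
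\[\Phi(R)\le\alpha k+(1-\eps/2)s+(k-s)\le(1-\alpha)k.\]

\emph{Case 3:} $s>\eps k$ and $m\ge2$. Put $\kappa:=k/2$ and $\tau:=\kappa-s$. Then $0<\tau<\kappa$ and $|T|=m(\kappa+\tau)$. Let $Z$ consist of the vertices of $T$ with at least $(m+1)\tau$ neighbors in $T$.

First suppose $|Z|\ge\xi k$, and use partite sets. By \eqref{partite},
\[c(w)=a(w)+\frac1m-\min\Bigl\{a(w),\frac1m\Bigr\}\le a(w)+\frac1m-\frac{|N(w)\cap R_0|}\rho.\]
Now $\sum_{w\in V}a(w)\le\Delta$ and $\sum_{w\in T}|N(w)\cap R_0|\ge\rho\tau$. So
\[\Phi(R)\le\alpha k+\Delta+(\kappa+\tau)-\tau\le(1-\eps+\alpha)k\le(1-\sigma)k.\]

Otherwise use random sets with $T'=T\sm Z$ and $d=\min\{\kappa,(m+1)\tau\}$. We claim that
\begin{equation}\label{concave}
\frac{(m+1)d-|T|}m\le\frac{\tau(\kappa-\tau)}{\kappa+\tau}=\frac{s\tau}{\kappa+\tau}.
\end{equation}
As a function of $\tau\in[0,\kappa]$, the middle expression is concave and nonnegative. The left side is linear on each side of $\tau_0:=\kappa/(m+1)$, and it is nonpositive at $0$ and at $\kappa$. At $\tau_0$ the inequality reads
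\[\frac{\kappa}{m(m+1)}\le\frac{m\kappa}{(m+1)(m+2)},\]
which holds for $m\ge2$. This proves \eqref{concave}. Also
\[\frac{ms\Delta}{|T|}\le\frac{s(\kappa-\eps k)}{\kappa+\tau}\le\frac{s\kappa}{\kappa+\tau}-\eps s.\]
Substituting these bounds into \eqref{random}, we get
\[\Phi(R)\le\alpha k+(s-\eps s)+(k-s)+\sigma k\le(1-\eps^2+\alpha+\sigma)k\le(1-\sigma)k.\qedhere\]
\end{proof}

\section{Graphs with maximum degree at most $(\frac12-\eps)k$}\label{sec:main}

We now treat the small values of $m$ that Lemma~\ref{goodlinear} does not cover. The plan is to create holes by temporarily lowering the use of a few colors that are easy to restore. We then show that the set of vertices that can be made holes in this way keeps growing.

\begin{lem}\label{goodasym}
Fix $m\ge1$, and let $\Delta:=\lfloor(\frac12-\eps)k\rfloor$. If $k$ is large enough, then $(\Delta,k,m)$ is good.
\end{lem}

\begin{proof}
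Suppose not, and use the notation of Section~\ref{sec:linear}. Apply Corollary~\ref{grow} with $s^*=\alpha k$. Fix the resulting position $(\LL,F,X)$ and a legal state $f$. Let $\chi(v)$ be the number of nodes of $X$ at $v$. Then
\begin{equation}\label{pos}
|\LL|<(1-\alpha)k,\qquad\chi(v)\le\alpha k\ \text{ for all $v$},\qquad|X|\le\Delta(k-|\LL|-1),
\end{equation}
and at most $\alpha k$ colors are neither live nor spare. As $k-\Delta-2\alpha k\ge(\frac12+\frac\eps2)k$,
\begin{equation}\label{many}
\parbox{13.5cm}{for every partial coloring $\varphi$ and vertex $v$, at least $(\frac12+\frac\eps2)k$ nodes at $v$ are open for $\varphi$ and have live or spare colors.}
\end{equation}
Applying this at the hole of $f$ and using \ref{P2}, we get $|\LL|\ge(\frac12+\frac\eps2)k$.

\smallskip
\emph{Heavy nodes and light colors.} A node is \emph{heavy for} a color $\lambda$ if it has more than $\sqrt k$ neighbors of color $\lambda$. It is heavy for a set of colors if it is heavy for one of them. Two distinct colors \emph{clash} if more than $k^{5/4}$ edges of $H$ join nodes of these two colors. Counting edges gives:
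\begin{itemize}
\item each node is heavy for at most $\sqrt k$ colors;
\item at each vertex, at most $\sqrt k$ nodes are heavy for a given color;
\item each color clashes with at most $mk^{3/4}$ colors;
\item if two distinct colors do not clash, then at most $k^{3/4}$ nodes of one are heavy for the other.
\end{itemize}

A vertex $w\in U$ is \emph{rich} if at least $\eps k/4$ nodes at $w$ are open for $f$ and have spare colors. It \emph{accepts} a live color $\lambda$ if it is rich or if $(w,\lambda)$ is a node that is open for $f$. A live color $\lambda$ is \emph{light} if:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} at least $mk/2$ vertices of $U$ accept $\lambda$; and
\item\label{L2} at most $k^{3/2}$ ordered pairs $(u,w)$ satisfy $(u,f(w))\sim(w,\lambda)$.
\end{enumerate}
By \eqref{many}, each vertex of $U$ accepts at least $(\frac12+\frac\eps4)k$ colors. Since $m|\LL|<|U|\le mk$, a live color is accepted by at least $(\frac12+\frac\eps4)mk$ vertices on average, and never by more than $mk$. So at least $\eps|\LL|/2\ge\eps k/4$ colors satisfy \ref{L1}. Each pair $(u,w)$ is counted in \ref{L2} for at most one $\lambda$, and only if $uw\in E$. So at most $m\sqrt k$ colors fail \ref{L2}. Hence at least $\eps k/5$ colors are light.

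\smallskip
\emph{Loans.} A \emph{$K$-loan} is a pair $(\varphi,\Lambda)$, where $\Lambda$ is a set of pairwise non-clashing light colors and $\varphi$ is a partial coloring such that:
\begin{itemize}
\item $\varphi\cap X=\emptyset$, and the nodes of $\varphi$ with non-live colors are exactly those of $F$;
\item $\varphi$ uses each color of $\Lambda$ exactly $m-1$ times, and every other live color $m$ times;
\item $|f\sm\varphi|\le K$, and no node of $\varphi\sm f$ is heavy for $\Lambda$.
\end{itemize}
Then $|\Lambda|+|\varphi\sm f|\le K$, and $\varphi$ has $|\Lambda|+1$ holes, all in $U$. Below, implied constants depend only on $\eps$, $m$ and $K$.

\begin{claim}\label{repay}
Fix $K$ and let $k$ be large. Suppose $(\varphi,\Lambda)$ is a $K$-loan, and $x$ is a node at a hole of $\varphi$ that is open for $\varphi$ and not heavy for $\Lambda$. Then $x$ has a live color.
\end{claim}

We first describe how to \emph{fill} one hole. Let $\psi$ be a partial coloring with $|\psi\triangle f|=O(1)$. Let $\Lambda'\subseteq\Lambda$ be a nonempty set of colors, each used $m-1$ times by $\psi$, such that no node of $\psi\sm f$ is heavy for $\Lambda'$. Fix $\lambda\in\Lambda'$ and a hole $v\in U$. We will color $v$ and recolor at most two other vertices. Exactly one class will change its size, growing by one. Its color will be either $\lambda$, which we then delete from $\Lambda'$, or a spare color that does not appear on $\psi\triangle f$. The new nodes will avoid $X$ and will not be heavy for the resulting set $\Lambda'$.

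Call a node \emph{usable} if it is open for the current coloring $\psi$, it is not heavy for $\Lambda'$, and its color is live or spare and does not appear on $\psi\triangle f$. By \eqref{many}, every vertex has at least $(\frac12+\frac\eps2)k-O(\sqrt k)$ usable nodes. Whenever the hole we are treating has a usable node with a spare color, we add that node and stop. Otherwise we can \emph{move the hole}: add a usable node, and uncolor one of the $m$ other vertices of its color. There are at least $(\frac12+\frac\eps3)mk$ choices for the new hole. All of them lie in $U$ and were colored as in $f$.

By \ref{L2}, we can first move the hole to a vertex $u$ such that at most $k^{3/4}$ vertices $w$ satisfy $(u,f(w))\sim(w,\lambda)$. By \ref{L1}, at least $\eps mk/3$ of the vertices $w$ to which it can move next accept $\lambda$. If one of them is rich, move the hole there. It has $\eps k/4-O(\sqrt k)>0$ usable nodes with spare colors, so we are done.

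Otherwise $(w,\lambda)$ is open for $f$ for each of these vertices $w$. Exclude those $w$ for which $(w,\lambda)$ has a neighbor in $\psi\sm f$, is adjacent to $(u,f(w))$, or is heavy for $\Lambda'-\lambda$. This excludes only $O(k^{3/4})$ vertices. Move the hole to a remaining $w$ and add $(w,\lambda)$. This completes the filling.

Now suppose that the color of $x$ is not live, and let $z$ be the vertex of $x$. Starting from $\psi=\varphi+x$ and $\Lambda'=\Lambda$, fill the other $|\Lambda|$ holes one by one. Only nodes with live colors are ever removed, so $x$ and $F$ remain. Now delete $x$.

If no filling used a spare color, we have a legal state with hole $z$ for which $x$ is open, contrary to \ref{P2}. Otherwise $\Lambda'\ne\emptyset$, and we can fill $z$ as well. The result is an $m$-bounded $H$-coloring of $G$. The coloring $\varphi$ had $|\Lambda|$ fewer classes of size $m$ than $f_0$, and each of the $|\Lambda|+1$ fillings created at most one. So we have an improvement of $f_0$, a contradiction. This proves Claim~\ref{repay}.

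\smallskip
\emph{Creating holes.} Call a set of vertices \emph{$K$-clear} if all its elements are holes in one $K$-loan. Subsets of $K$-clear sets are $K$-clear, and the loan $(f,\emptyset)$ shows that $\emptyset$ is $0$-clear. Let $S(\theta)$ be the following statement, in which $K'$ and the required size of $k$ may depend only on $\eps,m,\theta,K$.
\begin{quote}
For every $K$ there is $K'\ge K$ such that, if $k$ is large and $Q$ is $K$-clear, then $Q+y$ is $K'$-clear for at least $\theta k$ vertices $y$.
\end{quote}

\begin{claim}\label{base}
$S(\theta_0)$ holds for $\theta_0:=(\frac12+\frac\eps3)m$.
\end{claim}

Let the $K$-loan $(\varphi,\Lambda)$ witness that $Q$ is $K$-clear. Choose a light color $\lambda\notin\Lambda$ that clashes with no color of $\Lambda$ and for which no node of $\varphi\sm f$ is heavy. This is possible, since only $O(k^{3/4})$ light colors are excluded. Uncolor a vertex $v$ of color $\lambda$, and add $\lambda$ to $\Lambda$. This gives a $(K+1)$-loan.

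By \eqref{many} and Claim~\ref{repay}, at least $(\frac12+\frac\eps2)k-O(\sqrt k)$ nodes at $v$ are open, are not heavy for $\Lambda$, and have colors in $\LL\sm\Lambda$. Add any one of them, and uncolor any of the $m$ other vertices $y$ of its color. This shows that $Q+y$ is $(K+2)$-clear, and proves Claim~\ref{base}.

\begin{claim}\label{step}
There is $\delta=\delta(\eps,m)>0$ such that $S(\theta)$ implies $S(\theta+\delta)$ for all $\theta\ge\theta_0$.
\end{claim}

Take $C$ from Lemma~\ref{exchange} for $m$ and $\sigma/2$. Take $\rho$ and $\nu$ from Lemma~\ref{choose} for $m$ and $C$. Set $\delta:=\nu/(8\rho)$. Given $K$, let $K_0:=K$, and let $K_{i+1}$ be the constant that $S(\theta)$ provides for $K_i$. Put $K':=K_\rho+C+1$.

Let $Q$ be $K$-clear, and let $T\subseteq U$ be the set of vertices $y$ for which $Q+y$ is $K'$-clear. By $S(\theta)$, $|T|\ge\theta k$. Suppose for a contradiction that $|T|<(\theta+\delta)k$.

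If $Q+z_1+\dots+z_i$ is $K_i$-clear and $i<\rho$, then at least $\theta k$ vertices $z_{i+1}$ extend it to a $K_{i+1}$-clear set, and they all lie in $T$. So the number of sequences in $T^\rho$ whose entries, together with $Q$, form a $K_\rho$-clear set is at least
\[(\theta k)^\rho\ge(1-2\delta)^\rho|T|^\rho\ge(1-\nu/4)|T|^\rho.\]
Only $O(|T|^{\rho-1})$ sequences meet $Q$. Since $mk/2<|T|\le m|\LL|+1$, \eqref{pos} shows that Lemma~\ref{choose} applies to $T$ and $\chi$. Hence some $\rho$-set $R\subseteq T\sm Q$ satisfies \eqref{Phi} and is such that $Q\cup R$ is $K_\rho$-clear. Let $(\varphi,\Lambda)$ be a $K_\rho$-loan that witnesses this.

Call a color \emph{movable} if it lies in $\LL\sm\Lambda$ and its class in $\varphi$ is contained in $T$. Let $\varphi_1$ consist of the nodes of $\varphi$ with movable colors, let $M\subseteq T$ be their set of vertices, and put $\varphi_2:=\varphi\sm\varphi_1$. Let $A$ be the set of nodes at vertices of $R$ that are open for $\varphi_2$, are not heavy for $\Lambda$, and have colors outside $\Lambda$. Using \eqref{Phi} and $a(w)\le c(w)$, we get
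\[
\frac{|A|}\rho\ge k-\frac1\rho\sum_{z\in R}\chi(z)-\sum_{w\notin M}a(w)-K_\rho(1+\sqrt k)\ge\frac{\sigma k}2+\sum_{w\in M}c(w).
\]
Apply Lemma~\ref{exchange} to $\varphi_1$, $R$ and $A$. Let $\varphi'$ be the resulting partial coloring, and let $x=(z,\gamma)$ be its node whose color is not movable.

Set $\psi:=(\varphi_2\cup\varphi')-x$. Then $(\psi,\Lambda)$ is a $(K_\rho+C)$-loan in which $z$ and all vertices of $Q$ are holes. The node $x$ is open for $\psi$ and is not heavy for $\Lambda$. By Claim~\ref{repay}, $\gamma$ is live. As $\gamma$ is neither movable nor in $\Lambda$, there is a node $(y,\gamma)\in\varphi_2$ with $y\notin T$. But then $(\psi+x-(y,\gamma),\Lambda)$ is a $K'$-loan in which all vertices of $Q+y$ are holes. So $y\in T$, a contradiction. This proves Claim~\ref{step}.

\smallskip
By Claim~\ref{base} and boundedly many applications of Claim~\ref{step}, $S(\theta)$ holds for some $\theta>m$. For $K=0$, $Q=\emptyset$ and large $k$, this contradicts $|G|\le mk$.
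\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\eps<1/10$. Let $k$ be large and $\Delta:=\lfloor(\frac12-\eps)k\rfloor$. If $m\ge1/\eps$, then
\[2\Delta+2\lceil\Delta/m\rceil-1\le(1-2\eps)k+\eps k+1\le k,\]
so $(\Delta,k,m)$ is good by Lemma~\ref{goodlinear}. For each of the finitely many $m<1/\eps$, it is good by Lemma~\ref{goodasym}. Now apply Lemma~\ref{reduce}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

1. We expect Example~\ref{ex} to be exactly extremal, but we have not been able to prove it. The following would contain the conjecture from~\cite{KKX} on graphs with $\Delta(G)<|G|/2$.

\begin{conjecture}\label{conj}
If $k>2\Delta(G)$, then $G$ is SEDP $k$-colorable.
\end{conjecture}

By Theorem~\ref{linear}, a counterexample with maximum degree $\Delta$ has $k\le4\Delta-2$ and fewer than $\Delta k$ vertices. So for each $\Delta$, only finitely many graphs remain. By Theorem~\ref{main}, it also has $k\le(2+o(1))\Delta$.

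\medskip
2. For small degrees, Theorem~\ref{linear} gives $g(1)=g_{se}(1)=3$, $5\le g(2)\le7$ and $7\le g(3)\le11$. The bound on $g(3)$ from Theorem~\ref{old} was $27$.

\medskip
3. The constant $k_0$ in our proof of Theorem~\ref{main} grows very fast with $1/\eps$. A bound of the form $g_{se}(\Delta)\le2\Delta+O(\Delta^{1-c})$ with $c>0$ would be a natural step toward Conjecture~\ref{conj}.

\medskip
4. It was asked in~\cite{KKX} whether it is enough to test SEDP colorability on plain covers. The cover in Example~\ref{ex} is plain, while Theorem~\ref{main} allows all covers. So restricting to plain covers does not change the asymptotics of $g_{se}$.

\end{document}
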